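\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prp}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newenvironment{dfn}{\begin{defn}\rm}{\end{defn}}
\newenvironment{prf}{\noindent{\em Proof}\newline}{\hfill$\Box$\medskip}
\newcommand{\note}{\noindent{\em Note. }}
\newcommand{\remarks}{\noindent{\em Remarks }}
\newcommand{\bt}{{\bf t}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}

{\noindent\Large\bf Langlands Duality for Macdonald's Integrals\\
with an Adjoint Kernel}

\vspace{3ex}
\noindent{\bf Abstract.}
Let $Z_R(q,t,u)$ be the integral of a Cauchy-type kernel, built on the adjoint
representation, against Macdonald's orthogonality measure for a reduced root
system $R$. At $u=0$ this is Macdonald's constant term. For general $u$ it is
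the Macdonald index of ${\cal N}=4$ super Yang-Mills theory. We prove that
$Z_R=Z_{R^\vee}$; that is, the integrals of types $B_n$ and $C_n$ agree in
every rank. This settles the three-parameter case $p=0$ of the S-duality
conjecture for the superconformal index. The elliptic case $p\neq0$ is not
settled here. The equality holds term by term in an expansion over partitions,
and it belongs to a family of transformations between integrals over chains of
orthogonal, unitary and symplectic groups. The proof continues the Koornwinder
average in the number of variables and counts its zeros and poles.

\vspace{1ex}
\noindent{\sl Key words \& Phrases:} Macdonald and Koornwinder polynomials,
constant term identities, dual root systems, superconformal index, S-duality.

\tableofcontents

\section{Introduction}
Macdonald attached to every root system a weight function on a torus and a
family of orthogonal polynomials \cite{mac2}. For the classical series these
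weights are special cases of a five-parameter weight due to Koornwinder
\cite{koo}. Van Diejen \cite{die} constructed the commuting difference
operators that are diagonalized by the corresponding polynomials. The total
mass of Macdonald's weight is given by his constant term identity
\cite{gus,che}. For equal parameters it depends on the root system only through
the degrees of the Weyl group. It is therefore the same for $B_n$ and $C_n$,
although these root systems are not isomorphic when $n\geq3$.

Gauge theory predicts that this coincidence survives a far-reaching
deformation. Let $R$ be a reduced root system of rank $n$ with Weyl group $W$,
and let $\Gamma(z)=\prod_{j,k\geq0}(1-p^{j+1}q^{k+1}/z)/(1-p^jq^kz)$. For
$s_1s_2s_3=pq$, the superconformal index of ${\cal N}=4$ super Yang-Mills theory
is
\begin{equation}\label{ell}
\frac{\big((p;p)_\infty(q;q)_\infty\Gamma(s_1)\Gamma(s_2)\Gamma(s_3)\big)^n}{|W|}
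\int\prod_{\alpha\in R}
\frac{\Gamma(s_1z^\alpha)\Gamma(s_2z^\alpha)\Gamma(s_3z^\alpha)}{\Gamma(z^\alpha)}\,dz .
\end{equation}
Electric-magnetic duality (S-duality) exchanges $R$ with the dual root system
$R^\vee$. Hence (\ref{ell}) should be the same for $B_n$ and $C_n$. This was
conjectured by Gadde, Pomoni, Rastelli and Razamat \cite{gprr}; see also
Spiridonov and Vartanov \cite{sv}. Sending $p\to0$ with $s_1=t$ and $s_2=u$
fixed gives the Macdonald index \cite{grry}
\begin{equation}\label{ZR}
Z_R(q,t,u)=\frac1{|W|}
\left(\frac{(q;q)_\infty(tu;q)_\infty}{(t;q)_\infty(u;q)_\infty}\right)^{n}
\int\prod_{\alpha\in R}
\frac{(z^\alpha;q)_\infty(tuz^\alpha;q)_\infty}{(tz^\alpha;q)_\infty(uz^\alpha;q)_\infty}\,dz .
\end{equation}

No product formula is available for (\ref{ZR}). In type $A$, Hatsuda \cite{hat}
wrote it as a sum over partitions by means of Macdonald polynomials. Ren and
Huang studied the other classical types and tested the duality in low rank, in
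special limits and in low orders of $u$ \cite{rh1}. At $q=0$ the integral is the
subject of a constant term conjecture of Berest, Felder, Patotski, Ramadoss and
Willwacher \cite{bfprw}, which expresses it through $W$ alone. A different
S-duality identity, of type $A$, has been proved at the elliptic level by Rains
and Rosengren \cite{rr}. We know of no earlier proof of $Z_{B_n}=Z_{C_n}$ for
general $n$ and general $q,t,u$.

The purpose of this paper is to give such a proof. The mechanism is as follows.
Average a type $A$ Macdonald polynomial $P_\lambda$ over $SO(2n+1)$ or over
$Sp(2n)$, using Macdonald's weight in both cases. Suppose that the parts of
$\lambda$ are equal in pairs. Then the dependence of the average on $n$ is an
explicit product, and {\em this product is the same for the two groups}. As
$n\to\infty$, the orthogonal average generates the adjoint kernel of the
symplectic group, and conversely. These two facts together give the duality.

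Several ingredients are due to others. The continuation of the Koornwinder
average in the rank, and its Gaussian limit, are due to Rains \cite{rai1}, who
built on Okounkov's interpolation polynomials \cite{oko}. The symplectic half of
our factorization theorem is a theorem of Rains and Vazirani \cite{rv}; our
argument recovers it. The orthogonal half appears to be new. At one step a limit
of the form $0/0$ turns out to be the mean of two simpler functionals. A
phenomenon of this kind occurs in \cite[Sec.~5]{rai2}.

The paper is organized as follows. Section~\ref{s2} introduces the integrals.
Section~\ref{s3} contains the main results: we locate the poles and the zeros of
the averages as functions of $t^n$, and we deduce the factorization and the
duality. Section~\ref{s4} treats the limit $q\to1$, and Section~\ref{s5}
collects some special cases. Two technical steps are placed in the appendices.

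\section{Introducing the Integrals}\label{s2}
In this section $0<q,t<1$. We write $(a)_\infty$ for $(a;q)_\infty$, and a sign
$\pm$ in an exponent indicates a product over both signs.

\subsection{The Measures and the Kernels}
Let $G$ be a compact connected group of rank $n$ with root system $R$, and let
$dz$ be the normalized Haar measure of a maximal torus. Put
\begin{equation}
dm_G=\frac1{|W|}\left(\frac{(q)_\infty}{(t)_\infty}\right)^{n}
\prod_{\alpha\in R}\frac{(z^\alpha)_\infty}{(tz^\alpha)_\infty}\,dz .
\end{equation}
We write $\langle\cdot\rangle_G$ for the average with respect to $dm_G$ divided
by its total mass. Let $Y$ be the list of eigenvalues in the defining
representation. Thus $Y=(z_1,z_1^{-1},\ldots,z_n,z_n^{-1},1)$ for $SO(2n+1)$,
the same list without the last entry for $Sp(2n)$, and $Y=(z_1,\ldots,z_N)$ for
$U(N)$.

By the constant term identity \cite{gus,che}, the total mass is
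$\prod_d(qt^{d-1})_\infty/(t^d)_\infty$, where $d$ runs over the degrees of $G$.
Define
\begin{equation}\label{mass}
{\cal N}_L=\prod_{\substack{1\leq d\leq L\\ d\equiv L\ ({\rm mod}\ 2)}}
\frac{(qt^{d-1})_\infty}{(t^d)_\infty}.
\end{equation}
Then $SO(2n+1)$ and $Sp(2n)$ both have mass ${\cal N}_{2n}$, and $U(N)$ has mass
${\cal N}_N{\cal N}_{N-1}$.

We need three kernels:
\begin{equation}
\Pi(x,y)=\prod_{j,k}\frac{(tx_jy_k)_\infty}{(x_jy_k)_\infty},\quad
\Psi_+(y)=\prod_{j\leq k}\frac{(ty_jy_k)_\infty}{(y_jy_k)_\infty},\quad
\Psi_-(y)=\prod_{j<k}\frac{(ty_jy_k)_\infty}{(y_jy_k)_\infty}.
\end{equation}
The adjoint representation is the exterior square of the defining
representation for $SO(2n+1)$, and its symmetric square for $Sp(2n)$. Hence,
with $u=v^2$,
\begin{equation}\label{ZBC}
Z_{B_n}=\int\Psi_-(vY)\,dm_{SO(2n+1)},\qquad
Z_{C_n}=\int\Psi_+(vY)\,dm_{Sp(2n)}.
\end{equation}

\subsection{Chains}
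Consider the groups
\[
G_0=SO(2m+1),\qquad G_a=U(N_a)\quad(1\leq a\leq k),\qquad G_{k+1}=Sp(2n),
\]
where $k,m,n\geq0$ and $N_a\geq1$. Let $Y_a$ denote the eigenvalues in $G_a$.
For $|v|<1$ put
\begin{equation}\label{chain}
{\cal Z}(m;N_1,\ldots,N_k;n)=\int\prod_{a=0}^k\Pi(vY_a,Y_{a+1}^{-1})
\prod_{a=0}^{k+1}dm_{G_a}.
\end{equation}
We also allow $m=\infty$ and $n=\infty$, provided that at least one group
remains. If $m=\infty$, then $G_0$ is omitted and the first kernel is replaced
by $\Psi_+(vY_1^{-1})$. If $n=\infty$, then $G_{k+1}$ is omitted and the last
kernel is replaced by $\Psi_-(vY_k)$. For $k=0$, Eq.~(\ref{ZBC}) reads
\begin{equation}\label{ends}
Z_{B_n}={\cal Z}(n;\,;\infty),\qquad Z_{C_n}={\cal Z}(\infty;\,;n).
\end{equation}
The {\em labels} of a chain are the finite members of the multiset
\begin{equation}
\{2m,\ N_1,\ N_1-1,\ \ldots,\ N_k,\ N_k-1,\ 2n\}.
\end{equation}

\subsection{Koornwinder Parameters}
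For $\bt=(t_0,t_1,t_2,t_3)\in(-1,1)^4$, Koornwinder's weight is
\begin{equation}
\prod_{1\leq j<k\leq n}\frac{(z_j^{\pm1}z_k^{\pm1})_\infty}{(tz_j^{\pm1}z_k^{\pm1})_\infty}
\prod_{1\leq j\leq n}\frac{(z_j^{\pm2})_\infty}{\prod_{l=0}^3(t_lz_j^{\pm1})_\infty}.
\end{equation}
For a symmetric function $f$, let $\langle f\rangle_{n,\bt}$ be the normalized
average of $f(z_1,z_1^{-1},\ldots,z_n,z_n^{-1})$ for this weight. The weights of
$SO(2n+1)$ and $Sp(2n)$ correspond to the parameters
(cf.~\cite[Sec.~5.3]{die})
\begin{equation}\label{tBC}
\bt^B=(t,\,-1,\,q^{1/2},\,-q^{1/2}),\qquad
\bt^C=\big(t^{1/2},\,-t^{1/2},\,(qt)^{1/2},\,-(qt)^{1/2}\big).
\end{equation}
The boundary value $t_1=-1$ is reached by dominated convergence, because
$(1-z^2)/(1-t_1z)$ remains bounded on the unit circle.

From now on $R$ stands for one of the letters $B$ and $C$, and
\begin{equation}
\delta=0\ \ {\rm for}\ R=B,\qquad \delta=1\ \ {\rm for}\ R=C.
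\end{equation}
In both cases
\begin{equation}\label{prods}
(t_0t_1,\,t_0t_2,\,t_0t_3)=t\cdot(-1,\,q^{1/2},\,-q^{1/2}),\qquad
t_0t_1t_2t_3=qt^{1+\delta}.
\end{equation}

\section{Factorization and Duality}\label{s3}
In the algebraic arguments $q$ and $t$ are indeterminates, and $K$ is an
algebraic closure of ${\mathbb Q}(q,t)$. An equality between an integral and a
rational function is meant for generic $0<q,t<1$.

\subsection{Symmetric Functions}
Let $\Lambda=K[p_1,p_2,\ldots]$ be the algebra of symmetric functions, and let
$P_\lambda$ be the Macdonald polynomials \cite[Ch.~VI]{mac1}. We write
$(i,j)\in\lambda$ if $i\geq1$ and $1\leq j\leq\lambda_i$. Put
\begin{equation}
\theta_k=\frac{1-t^k}{1-q^k},\qquad
C_\lambda(x)=\prod_{(i,j)\in\lambda}(1-q^{j-1}t^{1-i}x).
\end{equation}
The Cauchy identity and the norm formula read \cite[Ch.~VI, Secs.~4, 9]{mac1}
\begin{align}
\Pi(x,y)&=\exp\sum_{k\geq1}\frac{\theta_k}{k}\,p_k(x)p_k(y)
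=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y),\label{cauchy}\\
\langle P_\lambda(Y^{-1})P_\nu(Y)\rangle_{U(N)}
&=\begin{cases}
b_\lambda^{-1}\,C_\lambda(t^N)/C_\lambda(qt^{N-1})&{\rm if}\ \nu=\lambda,\\
0&{\rm otherwise}.
\end{cases}\label{norm}
\end{align}
Here $b_\lambda=\prod_{s\in\lambda}(1-q^{a(s)}t^{l(s)+1})/(1-q^{a(s)+1}t^{l(s)})$,
with $a(s)$ and $l(s)$ the arm and leg lengths.

An {\em alphabet} $A$ is a choice of values $p_k[A]$ for the power sums, and
$f[A]$ is the resulting value of $f\in\Lambda$. Alphabets are added and
subtracted by adding and subtracting these values. The letter $X$ denotes the
generic alphabet, so that $f[X]=f$. We use three special alphabets:
\begin{equation}
\begin{array}{ll}
\mbox{an {\em even letter} $w$:}&p_k=w^k,\\[0.5ex]
\mbox{an {\em odd letter} $w$:}&p_k=w^k(q^k-1)/(1-t^k),\\[0.5ex]
\mbox{the alphabet $e(x)$:}&p_k=(x^k-t^kx^{-k})/(1-t^k).
\end{array}
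\end{equation}
A sum of $r$ even and $s$ odd letters is said to be of {\em type} $(r|s)$.

\begin{lem}\label{super}
Let $E$ be of type $(r|s)$, let $i,j\geq1$, and suppose that
$(i+r,j+s)\in\lambda$. Then $P_\lambda[Z+E]$ is a linear combination, with
coefficients independent of the alphabet $Z$, of the $P_\nu[Z]$ with
$(i,j)\in\nu$. In particular, $P_\lambda[E]=0$ if $(r+1,s+1)\in\lambda$.
\end{lem}
\begin{prf}
One has $P_\lambda[Z+E]=\sum_\nu P_{\lambda/\nu}[E]P_\nu[Z]$. If $E$ is one even
letter, only horizontal strips $\lambda/\nu$ contribute
\cite[Ch.~VI, Sec.~7]{mac1}. In that case $(i+1,j)\in\lambda$ implies
$(i,j)\in\nu$. Evaluating at the odd letter $w$ amounts to applying Macdonald's
automorphism $\omega_{q,t}$, which conjugates the partitions, and evaluating at
the single variable $-w$. Hence only vertical strips contribute, and
$(i,j+1)\in\lambda$ implies $(i,j)\in\nu$. Now remove the letters one at a time.
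For the last statement take $Z=0$.
\end{prf}

The alphabet $-e(t)$ is the even letter $1$, the alphabet $e(-1)$ is the even
letter $-1$, and $e(\pm t^{1/2})=0$. The alphabet $e(\pm q^{1/2})$ is the sum of
the even letter $\pm q^{-1/2}$ and the odd letter $\pm q^{-1/2}$. Finally,
$e(\pm(qt)^{1/2})$ is the odd letter $\pm(t/q)^{1/2}$. For $\bt=\bt^R$ this
gives:
\begin{equation}\label{types}
\begin{array}{ll}
-e(t_0)\ {\rm and}\ e(t_1)&\mbox{are of type }(1-\delta\,|\,0),\\
e(t_2)\ {\rm and}\ e(t_3)&\mbox{are of type }(1-\delta\,|\,1).
\end{array}
\end{equation}

\subsection{Continuation in the Rank}
For a partition $\nu$ and an indeterminate $\sigma$, define the alphabet
$Y_\nu$ by
\begin{equation}
p_k[Y_\nu]=\sum_{i\geq1}\Big((q^{k\nu_i}-1)\sigma^kt^{-ki}
+(q^{-k\nu_i}-1)\sigma^{-k}t^{ki}\Big)-p_k[e(\sigma)].
\end{equation}
Furthermore, put
\begin{equation}\label{M}
M_\mu(T,\bt)=\frac{k_\mu}{(Tt_0)^{|\mu|}}\;
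\frac{C_\mu(T)\prod_{l=1}^3C_\mu(Tt_0t_l/t)}{C_\mu(T^2t_0t_1t_2t_3/t^2)},
\end{equation}
where $k_\mu=\prod_{(i,j)\in\mu}(-t^{2i-1}q^{1-j})\big/
\prod_{s\in\mu}(1-q^{a(s)}t^{l(s)+1})$. We quote the following facts from
\cite{oko} and \cite[Secs.~5--7]{rai1}.

\begin{prp}[Okounkov, Rains]\label{OR}
There are symmetric functions $P^*_\mu$, depending on $\sigma$, with the
following properties.

{\em i.} $P^*_\mu=P_\mu+\sum_{\nu\subsetneq\mu}a_{\mu\nu}(\sigma)P_\nu$, with
$a_{\mu\nu}\in{\mathbb Q}(q,t)[\sigma,\sigma^{-1}]$.

{\em ii.} $P^*_\mu[Y_\nu]=0$ unless $\mu\subset\nu$, and $P^*_\mu[Y_\mu]$ is a
nonzero Laurent polynomial in $\sigma$.

{\em iii.} If $n\geq0$ and $\sigma=t^nt_0$, then
$\langle P^*_\mu[X-e(t_0)]\rangle_{n,\bt}=M_\mu(t^n,\bt)$.
\end{prp}

\note For $\sigma=Ts$, the function $P^*_\mu[X-e(s)]$ is the lifted
interpolation polynomial $\hat P^*_\mu(X;q,t,T;s)$ of \cite{rai1}. Part {\em i}
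is its triangularity in the inclusion order, which a shift of the alphabet
preserves. Part {\em iii} is the analogue of Kadell's integral. By {\em i} and
{\em ii}, the function $P^*_\mu$ is determined by its top homogeneous component
and by its vanishing at the $Y_\nu$ with $|\nu|<|\mu|$. Since $\sigma\to-\sigma$
multiplies $p_k[Y_\nu]$ by $(-1)^k$, it follows that
\begin{equation}\label{apar}
a_{\mu\nu}(-\sigma)=(-1)^{|\mu|-|\nu|}a_{\mu\nu}(\sigma).
\end{equation}

\begin{dfn}
Given $f\in\Lambda$, set $\sigma=Tt_0$ and expand
$f=\sum_\mu c_\mu P^*_\mu[X-e(t_0)]$. The {\em continued average} of $f$ is
\begin{equation}\label{I}
I(f)=I(f;T,\bt)=\sum_\mu c_\mu M_\mu(T,\bt).
\end{equation}
\end{dfn}
The $c_\mu$ are Laurent polynomials in $T$ and $t_0$. Hence $I(f)$ is a rational
function on the torus $(K^*)^5$ with coordinates $(T,\bt)$. Its denominator is a
product of distinct factors
\begin{equation}\label{dij}
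d_{ij}=1-q^{j-1}t^{-1-i}\,T^2t_0t_1t_2t_3,\qquad i,j\geq1.
\end{equation}
By Proposition~\ref{OR}, $I(f;t^n,\bt)=\langle f\rangle_{n,\bt}$ for all $n$.
Therefore $I(f)$ is symmetric in $t_0,t_1,t_2,t_3$.

No $d_{ij}$ vanishes identically on the line $\bt=\bt^R$. We may thus define
\begin{equation}
I_R(f;T)=I\big(f[X-e(t_0)];T,\bt^R\big).
\end{equation}
The shift by $-e(t_0)$ supplies the eigenvalue $1$ in the case $B$, and it is
trivial in the case $C$. Consequently,
\begin{equation}\label{IR}
I_B(f;t^n)=\langle f(Y)\rangle_{SO(2n+1)},\qquad
I_C(f;t^n)=\langle f(Y)\rangle_{Sp(2n)}.
\end{equation}

\subsection{The Poles}
\begin{prp}[poles]\label{poles}
One has $I_R(P_\lambda;-T)=(-1)^{|\lambda|}I_R(P_\lambda;T)$. The poles of this
function in $K^*$ are simple, and they lie among the points
\begin{equation}
T^2=t^{2i-1}q^{-j},\qquad(2i-1+\delta,\,j)\in\lambda.
\end{equation}
\end{prp}
\begin{prf}
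Inverting the expansion in Proposition~\ref{OR}.{\em i} gives
$P_\lambda=\sum_{\mu\subset\lambda}a'_{\lambda\mu}(\sigma)P^*_\mu$. The
$a'_{\lambda\mu}$ are Laurent polynomials with the parity (\ref{apar}). Hence
\[
I_R(P_\lambda;T)=\sum_{\mu\subset\lambda}a'_{\lambda\mu}(Tt_0)\,M_\mu(T,\bt^R).
\]
By (\ref{prods}),
\begin{equation}\label{Mline}
M_\mu(T,\bt^R)=\frac{k_\mu}{(Tt_0)^{|\mu|}}\prod_{(i,j)\in\mu}
\frac{(1-q^{2j-2}t^{2-2i}T^2)(1-q^{2j-1}t^{2-2i}T^2)}{1-q^jt^{\delta-i}T^2}.
\end{equation}
The parity statement follows.

Consider a box $(2a+\delta,b)\in\mu$. It contributes the factor
$1-q^bt^{-2a}T^2$ to the denominator. The box $(a+1,\lfloor b/2\rfloor+1)$ also
lies in $\mu$, because $a+1\leq2a+\delta$ and $\lfloor b/2\rfloor+1\leq b$. It
contributes the same factor to the numerator. After these cancellations, the
remaining denominators come from the boxes $(2i-1+\delta,j)\in\mu$. They are the
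pairwise coprime factors $1-q^jt^{1-2i}T^2$.
\end{prf}

\subsection{The Zeros}
On certain hypersurfaces the continued average only involves alphabets made of
finitely many letters. This forces it to vanish on large Macdonald polynomials.

\begin{lem}\label{hyp}
Let $a,c\geq0$, and let $H$ be the hypersurface $Tt_0t_1=t^{a+1}q^{-c}$.

{\em i.} The restriction of $I(f)$ to $H$ has in its denominator only factors
$d_{ij}$ with $i\leq a$ or $j\leq c$.

{\em ii.} If $(2a+1,2c+1)\in\nu$, then $I\big(P_\nu[X-e(t_0)-e(t_1)]\big)$
vanishes identically on $H$.

\noindent The same holds with $t_0,t_1$ replaced by any two of the four
parameters.
\end{lem}
\begin{prf}
On $H$ the numerator of (\ref{M}) contains $C_\mu(t^aq^{-c})$. Hence $M_\mu$
vanishes on $H$ whenever $(a+1,c+1)\in\mu$. The remaining $\mu$ have only boxes
with $i\leq a$ or $j\leq c$. This proves {\em i}.

For {\em ii}, regard $\sigma=Tt_0$ as an indeterminate on $H$, so that
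$t/t_1=\sigma t^{-a}q^c$. For a partition $\rho$ put
\[
h_\rho=\sum_{i\geq1}(q^{\rho_i}-1)\sigma t^{-i}+\frac{\sigma t^{-a}q^c-\sigma}{1-t}.
\]
Let $\bar h_\rho$ be obtained from $h_\rho$ by inverting $q$, $t$ and $\sigma$.
Then $p_1[Y_\rho-e(t_1)]=h_\rho+\bar h_\rho$. The value of $p_k$ is found by
raising $q,t,\sigma$ to the $k$th power.

Suppose that $(a+1,c+1)\notin\rho$. Let $\rho'$ be the conjugate partition and
put $m_j=\max(\rho'_j,a)$. Summing the rows $i>a$ column by column gives
\[
\sum_{i>a}(q^{\rho_i}-1)t^{-i}
=(q-1)\sum_{j=1}^cq^{j-1}\,\frac{t^{-m_j}-t^{-a}}{1-t}.
\]
Therefore
\[
h_\rho=\sum_{i=1}^a\sigma q^{\rho_i}t^{-i}
+\frac{q-1}{1-t}\sum_{j=1}^c\sigma q^{j-1}t^{-m_j}.
\]
Inverting $q$ and $t$ multiplies $(q-1)/(1-t)$ by the monomial $t/q$. Hence
$Y_\rho-e(t_1)$ is of type $(2a|2c)$.

Write $g=P_\nu[X-e(t_1)]=\sum_\mu c_\mu P^*_\mu$. By Lemma~\ref{super},
$g[Y_\rho]=0$ for all $\rho$ with $(a+1,c+1)\notin\rho$. By
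Proposition~\ref{OR}.{\em ii} and induction on $|\mu|$, we get $c_\mu=0$ for all
$\mu$ with $(a+1,c+1)\notin\mu$. Thus every term of
$I(g[X-e(t_0)])=\sum_\mu c_\mu M_\mu$ vanishes on $H$.

The last statement follows from the symmetry of $I$ in $\bt$.
\end{prf}

\begin{prp}[zeros]\label{zeros}
Let $a,b\geq0$ and $(2a+2-\delta,\,b+1)\in\lambda$. Then $I_R(P_\lambda;T)$
vanishes at both points $T^2=t^{2a}q^{-b}$.
\end{prp}
\begin{prf}
By the parity in Proposition~\ref{poles}, it suffices to treat one of the two
points. Put $c=\lfloor b/2\rfloor$, and choose $T_0$ and the indices $l,l',l''$
as follows:
\[
\begin{array}{lll}
b=2c:&T_0=-t^aq^{-c},&(l,l',l'')=(1,2,3),\\
b=2c+1:&T_0=t^aq^{-c-1/2},&(l,l',l'')=(2,1,3).
\end{array}
\]
By (\ref{prods}), the point ${\bf p}=(T_0,\bt^R)$ lies on the two hypersurfaces
\[
H:\ Tt_0t_l=t^{a+1}q^{-c},\qquad H':\ Tt_{l'}t_{l''}=t^{a'+1}q^{-c'},
\]
where $a'=a-1+\delta$ and $c'=b-c-1$. A factor $d_{ij}$ vanishes at ${\bf p}$
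only if
\begin{equation}\label{box}
(i,j)=(a+a'+1,\,c+c'+1)=(2a+\delta,\,b).
\end{equation}
If this pair has positive entries, then $a',c'\geq0$.

By Lemma~\ref{hyp}.{\em i}, the restriction of $I(f)$ to $H$ is therefore
regular at ${\bf p}$. Call its value there $I_H(f)$; this is linear in $f$. If
(\ref{box}) has positive entries, define $I_{H'}(f)$ in the same way.

Now take $f=P_\lambda[X-e(t_0)]$ with $\bt=\bt^R$. Write
\[
X-e(t_0)=\big(X-e(t_0)-e(t_l)\big)+E,\qquad E=e(t_l).
\]
By (\ref{types}), $E$ is of type $(1-\delta\,|\,b-2c)$. By Lemma~\ref{super},
$f$ is a combination of the $P_\nu[X-e(t_0)-e(t_l)]$ with $(2a+1,2c+1)\in\nu$.
Hence $I_H(f)=0$ by Lemma~\ref{hyp}.{\em ii}.

If (\ref{box}) has a zero entry, then $I(f)$ is regular at ${\bf p}$. Its value
is $I_H(f)=0$, and we are done.

Otherwise, write
\[
X-e(t_0)=\big(X-e(t_{l'})-e(t_{l''})\big)+E',\qquad
E'=e(t_{l'})+e(t_{l''})-e(t_0).
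\]
By (\ref{types}), $E'$ is of type $(3-3\delta\,|\,2)$ for even $b$ and of type
$(3-3\delta\,|\,1)$ for odd $b$. In both cases this type equals
\[
(2a+2-\delta,\,b+1)-(2a'+1,\,2c'+1).
\]
The same two lemmas give $I_{H'}(f)=0$. By Lemma~\ref{mean} of Appendix~A,
\[
I_R(P_\lambda;T_0)=\tfrac12\big(I_H(f)+I_{H'}(f)\big)=0.
\]
\end{prf}

\subsection{The Points $T=0$ and $T=\infty$}
\begin{prp}[regularity]\label{reg}
The function $I_R(f;T)$ is regular at $T=0$ and at $T=\infty$. Moreover,
\begin{equation}\label{gen}
\sum_\lambda b_\lambda I_B(P_\lambda;0)P_\lambda(y)=\Psi_+(y),\qquad
\sum_\lambda b_\lambda I_C(P_\lambda;0)P_\lambda(y)=\Psi_-(y).
\end{equation}
\end{prp}
\begin{prf}
The regularity at $T=0$ and Eq.~(\ref{gen}) are proved in Lemma~\ref{gauss} of
Appendix~B.

For $T=\infty$ we may take $f$ to be a product of power sums. Up to a constant
factor, the first of van Diejen's commuting operators is Koornwinder's operator
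\[
D=\sum_{j=1}^n\sum_{\eps=\pm1}A_j(z^\eps)\,(\tau_j^{\eps}-1),\qquad
A_j(z)=\frac{\prod_l(1-t_lz_j)}{(1-z_j^2)(1-qz_j^2)}
\prod_{k\neq j}\frac{1-tz_jz_k^{\pm1}}{1-z_jz_k^{\pm1}}.
\]
Here $\tau_j$ multiplies $z_j$ by $q$. On the $W$-invariant Laurent polynomials,
$D$ is triangular and symmetric, and its kernel consists of the constants
\cite[Secs.~3.2--3.5 and 5.2]{die}. Hence the average is the unique linear
functional that sends $1$ to $1$ and vanishes on the image of $D$.

Inverting $q$, $t$ and all $t_l$ turns $A_j(z)$ into
$qt^{2-2n}(t_0t_1t_2t_3)^{-1}A_j(z^{-1})$ and $\tau_j$ into $\tau_j^{-1}$. It
therefore multiplies $D$ by a constant. For $\bt=\bt^R$, the inversion of the
$t_l$ is induced by that of $q^{1/2}$ and $t^{1/2}$. Thus the averages
(\ref{IR}) are rational functions that are invariant under
$(q,t)\to(q^{-1},t^{-1})$.

Since this holds for every $n$, the function $I_R(f;T)$ is invariant under the
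simultaneous inversion of $q^{1/2}$, $t^{1/2}$ and $T$. Regularity at $T=0$ now
implies regularity at $T=\infty$.
\end{prf}

\subsection{The Main Theorems}
For a partition $\mu$, write $\mu^2=(\mu_1,\mu_1,\mu_2,\mu_2,\ldots)$ and
\begin{equation}\label{F}
F_\mu(x)=\prod_{(i,j)\in\mu}\frac{1-q^{j-1}t^{2-2i}x}{1-q^jt^{1-2i}x}.
\end{equation}

\begin{thm}[factorization]\label{fact}
For both $R=B$ and $R=C$,
\begin{equation}\label{facteq}
I_R(P_{\mu^2};T)=I_R(P_{\mu^2};0)\,F_\mu(T^2).
\end{equation}
If $\lambda$ is not of the form $\mu^2$, then $I_C(P_\lambda;T)=0$.
\end{thm}
\begin{prf}
Let $\lambda=\mu^2$. Then $(2i-1,j)\in\lambda$ and $(2i,j)\in\lambda$ are both
equivalent to $(i,j)\in\mu$. By Proposition~\ref{poles}, every pole of
$I_R(P_\lambda;T)$ in $K^*$ is simple and is a pole of $F_\mu(T^2)$. By
Proposition~\ref{zeros}, every zero of $F_\mu(T^2)$ is a zero of
$I_R(P_\lambda;T)$, and the zeros of $F_\mu(T^2)$ are simple. The function
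$F_\mu(T^2)$ is finite and nonzero at $T=0$ and $T=\infty$. By
Proposition~\ref{reg}, the quotient $I_R(P_\lambda;T)/F_\mu(T^2)$ thus has no
poles on the projective line. It is constant, and $T=0$ gives (\ref{facteq}).

For arbitrary $\lambda$, the same three propositions show that
$I_C(P_\lambda;T)$ has at most $2(\lambda_2+\lambda_4+\cdots)$ poles on the
projective line and at least $2(\lambda_1+\lambda_3+\cdots)$ zeros. If $\lambda$
is not of the form $\mu^2$, the second number exceeds the first, so the function
vanishes.
\end{prf}

Define coefficients, independent of all ranks, by
\begin{equation}\label{w}
w_\mu=b_{\mu^2}\,I_B(P_{\mu^2};0)\,I_C(P_{\mu^2};0).
\end{equation}
By (\ref{gen}), $w_\mu$ is the product of the coefficients of $P_{\mu^2}$ in
$\Psi_+$ and in $\Psi_-$, divided by $b_{\mu^2}$.

\begin{thm}[expansion]\label{exp}
Let $0<q,t<1$ and $|v|<1$, and put $u=v^{2k+2}$. If the chain (\ref{chain}) has
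the multiset of labels ${\cal L}$, then
\begin{equation}\label{expeq}
{\cal Z}(m;N_1,\ldots,N_k;n)=\prod_{L\in{\cal L}}{\cal N}_L\;
\sum_\mu w_\mu\,u^{|\mu|}\prod_{L\in{\cal L}}F_\mu(t^L).
\end{equation}
The sum is over the partitions $\mu$ with at most $L/2$ parts for every even
$L\in{\cal L}$. In particular, as a function of $q,t,u$, the integral depends
only on the labels.
\end{thm}
\begin{prf}
The integrand is holomorphic in $|v|<1$, so we may integrate its Taylor series
in $v$ term by term. Expand each kernel $\Pi$ by (\ref{cauchy}), and expand
$\Psi_\pm$ by (\ref{gen}). By (\ref{norm}), the unitary integrations force all
the summation partitions to be equal. Using (\ref{IR}) and the convention
$t^\infty=0$, we obtain for generic $q,t$
\begin{equation}\label{lam}
{\cal Z}=\prod_{L\in{\cal L}}{\cal N}_L\;\sum_\lambda v^{(k+1)|\lambda|}\,
b_\lambda\,I_B(P_\lambda;t^m)\,I_C(P_\lambda;t^n)
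\prod_{a=1}^k\frac{C_\lambda(t^{N_a})}{C_\lambda(qt^{N_a-1})}.
\end{equation}
By Theorem~\ref{fact}, only $\lambda=\mu^2$ contributes, and then
\[
b_\lambda I_B(P_\lambda;t^m)I_C(P_\lambda;t^n)=w_\mu F_\mu(t^{2m})F_\mu(t^{2n}).
\]
Separating the odd and the even rows of $\mu^2$ gives
\[
C_{\mu^2}(t^N)/C_{\mu^2}(qt^{N-1})=F_\mu(t^N)F_\mu(t^{N-1}).
\]
This proves (\ref{expeq}), since $F_\mu(t^L)=0$ when $L$ is even and $\mu$ has
more than $L/2$ parts.

Every odd label differs by one from an even label. So for the remaining $\mu$
one has $L+1-2i\geq0$ for all $L\in{\cal L}$ and $(i,j)\in\mu$, and no
denominator vanishes for $0<q,t<1$. The restriction to generic $q,t$ is thus
removed by continuity of the Taylor coefficients.
\end{prf}

\begin{thm}[duality]\label{dual}
For every reduced root system $R$ and all $|q|,|t|,|u|<1$,
\begin{equation}
Z_R(q,t,u)=Z_{R^\vee}(q,t,u).
\end{equation}
For $0<q,t<1$ one has, more precisely,
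\begin{equation}\label{BC}
Z_{B_n}=Z_{C_n}=\prod_{i=1}^n\frac{(qt^{2i-1})_\infty}{(t^{2i})_\infty}
\sum_{\mu_1\geq\cdots\geq\mu_n\geq0}w_\mu\,u^{|\mu|}
\prod_{i=1}^n\frac{(t^{2n+2-2i};q)_{\mu_i}}{(qt^{2n+1-2i};q)_{\mu_i}}.
\end{equation}
\end{thm}
\begin{prf}
Both chains in (\ref{ends}) have the single label $2n$. Hence (\ref{BC}) is a
case of Theorem~\ref{exp}. The integral (\ref{ZR}) is holomorphic in
$|q|,|t|,|u|<1$, so the equality $Z_{B_n}=Z_{C_n}$ extends to this polydisc.

The integral depends only on the isomorphism class of $R$, and it is
multiplicative over the irreducible components. Every irreducible reduced root
system other than $B_n$ and $C_n$ is isomorphic to its dual.
\end{prf}

\remarks
{\em i.} The duality holds term by term. Let $A$ be any linear operator on
symmetric functions that is diagonal in the basis $\{P_\lambda\}$. The proof of
Theorem~\ref{exp} shows that, as power series in $v$,
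\[
\int(A\Psi_-)(vY)\,dm_{SO(2n+1)}=\int(A\Psi_+)(vY)\,dm_{Sp(2n)}.
\]

{\em ii.} Here is the simplest case. Lemma~\ref{gauss} gives
\[
I_B(P_{11};0)=\frac{t-q}{1-t^2},\qquad I_C(P_{11};0)=\frac{1-qt}{1-t^2},\qquad
w_{(1)}=\frac{t-q}{(1-q)(1+t)}.
\]
For $n=1$, Eq.~(\ref{facteq}) then yields
$\langle z+1+z^{-1}\rangle_{SO(3)}=(t-q)/(1-qt)$ and
$\langle P_{11}\rangle_{Sp(2)}=1$, as it should.

{\em iii.} The orthogonal average of $P_\lambda$ does not vanish in general when
$\lambda$ is not of the form $\mu^2$. Such terms drop out of (\ref{lam}) because
they are always multiplied by a symplectic average.

\section{$q\to1$: The Transition to Jacobi Weights}\label{s4}
Fix $g>0$ and put $t=q^g$. As $q\to1$, the weights (\ref{tBC}) tend to
$\prod_{\alpha\in R}|1-z^\alpha|^g$, which is the weight of the multivariable
Jacobi polynomials. The duality survives this limit.

\begin{cor}
For $g>0$ and $|u|<1$,
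\begin{equation}
\int\prod_{\alpha\in B_n}\frac{|1-z^\alpha|^g}{(1-uz^\alpha)^g}\,dz
=\int\prod_{\alpha\in C_n}\frac{|1-z^\alpha|^g}{(1-uz^\alpha)^g}\,dz .
\end{equation}
\end{cor}
\begin{prf}
Divide $Z_{B_n}=Z_{C_n}$ by the common mass and by
$((tu)_\infty/(u)_\infty)^n$, and compare the coefficients of a fixed power of
$u$. Each is the normalized average of a Laurent polynomial of fixed degree.
Since $\theta_k\to g$, this polynomial tends to the corresponding coefficient of
$\prod_\alpha(1-uz^\alpha)^{-g}$. The normalized averages of Laurent polynomials
converge as well \cite[Sec.~4.1]{die}. Finally, the two Jacobi weights have the
same mass, because $B_n$ and $C_n$ have the same degrees \cite{opd}.
\end{prf}

\section{Special Cases}\label{s5}
\subsection{The Schur Index}
Take $0<q<t<1$ and $u=q/t$, and put $\vartheta(z)=(z)_\infty(q/z)_\infty$.
Theorem~\ref{dual} becomes an identity between integrals of elliptic functions:
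\begin{equation}
\int\prod_{\alpha\in B_n}\frac{\vartheta(z^\alpha)}{\vartheta(tz^\alpha)}\,dz
=\int\prod_{\alpha\in C_n}\frac{\vartheta(z^\alpha)}{\vartheta(tz^\alpha)}\,dz .
\end{equation}
This is the S-duality of the flavoured Schur index.

\subsection{The Case $q=0$}
At $q=0$ the integrand of (\ref{ZR}) is rational. Theorem~\ref{dual} then shows
that the constant term conjecture of \cite{bfprw} makes the same assertion for
$B_n$ as for $C_n$.

\subsection{Exchanging the Ranks}
For $k=0$ and finite $m,n$, Theorem~\ref{exp} gives
\begin{equation}
\iint\Pi(vY,Y')\,dm_{SO(2m+1)}\,dm_{Sp(2n)}
=\iint\Pi(vY,Y')\,dm_{SO(2n+1)}\,dm_{Sp(2m)}.
\end{equation}
Theorem~\ref{dual} corresponds to $m=\infty$.

Labels may also pass between the unitary groups and the ends of a chain. For
example, the two chains in
\begin{equation}
{\cal Z}(\infty;2n+2;n)={\cal Z}(n+1;2n+1;\infty)
\end{equation}
both have the labels $\{2n,2n+1,2n+2\}$. The left-hand side is an integral over
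$U(2n+2)\times Sp(2n)$ with a symmetric tensor. The right-hand side is an
integral over $SO(2n+3)\times U(2n+1)$ with an antisymmetric tensor.

\medskip
\note Our method does not prove the conjecture of \cite{gprr} for $p\neq0$. The
higher terms in the $p$-expansion of (\ref{ell}) involve orthogonal averages of
polynomials $P_\lambda$ with $\lambda$ not of the form $\mu^2$. For these,
Proposition~\ref{poles} allows more poles than Proposition~\ref{zeros} supplies
zeros. For the elliptic index in type $A$, see \cite{rh2}.

\appendix
\section{Points of Indeterminacy}
In the proof of Proposition~\ref{zeros}, the line $\bt=\bt^R$ may pass through a
point where a zero and a pole of (\ref{M}) meet. The value at such a point
depends on the direction of approach. The next lemma computes it along the line.

\begin{lem}\label{mean}
Let $a,c,a',c'\geq0$, and let ${\bf p}=(T_0,\bt)$ lie on both hypersurfaces
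\[
H:\ Tt_0t_1=t^{a+1}q^{-c},\qquad H':\ Tt_2t_3=t^{a'+1}q^{-c'}.
\]
For $f\in\Lambda$, let $I_H(f)$ and $I_{H'}(f)$ be the values at ${\bf p}$ of
the restrictions of $I(f)$ to $H$ and $H'$. Then $I(f;T,\bt)$, with $\bt$ fixed,
is regular at $T=T_0$, and its value there is
$\frac12\big(I_H(f)+I_{H'}(f)\big)$. The same holds for any other splitting of
the four parameters into two pairs.
\end{lem}
\begin{prf}
Put $x=Tt_0t_1t^{-a-1}q^c$ and $x'=Tt_2t_3t^{-a'-1}q^{c'}$. These functions
equal $1$ at ${\bf p}$ and have independent differentials. The only factor
(\ref{dij}) that vanishes at ${\bf p}$ is
\[
d_{a+a'+1,\,c+c'+1}=1-xx'.
\]
Hence $N=(1-xx')I(f)$ is regular at ${\bf p}$. By Lemma~\ref{hyp}.{\em i}, so
are the restrictions of $I(f)$ to $H$ and $H'$.

On $H$ we have $x=1$ and $N=(1-x')I(f)|_H$. Thus $N({\bf p})=0$, and
$dN=-I_H(f)\,dx'$ on the tangent space $\ker dx$ of $H$ at ${\bf p}$. Likewise
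$dN=-I_{H'}(f)\,dx$ on $\ker dx'$. These two kernels span the whole tangent
space, so at ${\bf p}$
\[
dN=-I_H(f)\,dx'-I_{H'}(f)\,dx .
\]
For fixed $\bt$ one has $x=x'=T/T_0$. Therefore
\[
I(f)=\frac{(1-x)\big(I_H(f)+I_{H'}(f)\big)+O\big((1-x)^2\big)}{1-x^2},
\]
which proves the claim. The other splittings follow by symmetry.
\end{prf}

\section{The Gaussian Limit}
The following lemma is a special case of a result in \cite[Sec.~7]{rai1}. We
include a short proof. Put $\eps=1$ for $R=B$ and $\eps=-1$ for $R=C$.

\begin{lem}\label{gauss}
The function $I_R(f;T)$ is regular at $T=0$. The value $I_R(f;0)$ is the
expectation of $f$ when the $p_k$ are independent Gaussian variables with
variance $k/\theta_k$, with mean $0$ for odd $k$, and with mean
$\eps\theta_{k/2}/\theta_k$ for even $k$. Moreover, Eq.~(\ref{gen}) holds.
\end{lem}
\begin{prf}
We may take $f$ to be a product of power sums. Let $G$ be $SO(2n+1)$ or
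$Sp(2n)$. The character of the adjoint representation is
$(p_1^2-\eps p_2)/2$. By Weyl's integration formula, $dm_G$ is therefore the
Haar measure multiplied by
\begin{equation}\label{tilt}
\exp\sum_{k\geq1}\frac{1-\theta_k}{2k}\,\big(p_k^2-\eps p_{2k}\big)(Y).
\end{equation}
Here $1-\theta_k=(t^k-q^k)/(1-q^k)$. In particular $\langle f\rangle_G$ is
holomorphic at $q=t=0$. Each of its Taylor coefficients involves only finitely
many Haar moments of the $p_k$, of degree bounded independently of $n$.

For $n$ large compared with the degree, these moments are exactly those of
independent Gaussian variables with the formal density
$\exp\big(-\sum_k(p_k^2-\eps p_{2k})/2k\big)$ \cite{ds,hr}. Multiplying this
density by (\ref{tilt}) gives
\[
\exp\Big(-\sum_k\theta_k\,(p_k^2-\eps p_{2k})/2k\Big),
\]
which is the Gaussian law in the statement. Hence each Taylor coefficient of
$\langle f\rangle_G$ equals, for large $n$, that of the stated expectation.

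Now $I_R(f;T)$ is a rational function of $T$ over ${\mathbb Q}(q,t^{1/2})$, and
$I_R(f;t^n)=\langle f\rangle_G$. A pole at $T=0$ would make the order of
$I_R(f;t^n)$ at $t=0$ negative for large $n$. This is impossible, so there is no
pole. It follows that the order at $t=0$ of $I_R(f;t^n)-I_R(f;0)$ tends to
infinity with $n$. This identifies $I_R(f;0)$ with the Gaussian expectation.

Finally, apply this expectation to (\ref{cauchy}) in the variables $x$. The
result is
\[
\sum_\lambda b_\lambda I_R(P_\lambda;0)P_\lambda(y)
=\exp\sum_{k\geq1}\frac{\theta_k}{2k}\big(p_k(y)^2+\eps\,p_{2k}(y)\big).
\]
The right-hand side is $\Psi_+(y)$ for $\eps=1$ and $\Psi_-(y)$ for $\eps=-1$.
\end{prf}

\end{document}
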